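\documentclass{amsart}
\usepackage{amsmath,amssymb,mathtools,enumitem,hyperref}
\setlist{nosep}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Regularity in the inverse first-passage time problem]{Sharp regularity in the inverse first-passage time problem for fractional Brownian motion and other Gaussian processes}
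\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{60G15, 60G22, 60G40; 35R35}
\keywords{inverse first-passage time problem, free boundary, fractional Brownian motion, soft killing, log-concavity}

\begin{abstract}
We determine the regularity of solutions of the inverse first-passage time problem for a class of Gaussian processes that need not be Markov processes or semimartingales. The class contains fractional Brownian motion of every Hurst index $H\in(0,1)$. Up to an arbitrarily small loss in the exponent, the boundary is of class $C^{r+H}$ on an interval if and only if the first-passage time has a positive density of class $C^r$ there. In particular, Shiryaev's problem of realizing the exponential distribution has a unique solution for fractional Brownian motion, and this solution is infinitely differentiable. In place of a partial differential equation we use the log-concavity of the passage density as a functional of the boundary, together with estimates for a soft-killing approximation.
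\end{abstract}
\maketitle

\section{Introduction}

Let $(X_t)_{t\geq0}$ be a real-valued process and $\xi>0$ a random variable. In the inverse first-passage time problem one looks for a function $b$ for which
\[
\tau_b\coloneqq\inf\{t>0:X_t\geq b(t)\}
\]
is distributed like $\xi$. The general theory produces functions that are only lower semicontinuous and may take infinite values, whereas applications and numerical methods treat $b$ as a curve. It is therefore a basic question whether a regular distribution forces a regular boundary. So far this has been understood for diffusions, where $b$ is the free boundary of a parabolic equation. We answer the question for Gaussian processes with memory, for which no such equation is available.

The problem was posed by Shiryaev for Brownian motion and exponential $\xi$; see \cite{ZS} for its history and for numerical methods, and \cite{HW} for its use in credit risk. Anulova \cite{An} constructed solutions for reflected Brownian motion. For diffusions and atomless distributions, existence and uniqueness are due to \cite{CCCS06,CCCS11}. For Brownian motion and arbitrary distributions, uniqueness was proved in \cite{EJ} and \cite{BEES}. Klump and Savov \cite{KS} obtained existence for a large class of processes and uniqueness for order-preserving Markov processes. Criteria for the continuity of $b$ appear in \cite{CCCS11,EJ}. The work closest to ours is that of Chen, Chadam and Saunders \cite{CCS}, who showed by a hodograph transformation that, for one-dimensional diffusions, the boundary is half a derivative smoother than a positive density. To our knowledge, not even the continuity of the solution has been established for fractional Brownian motion with $H\neq1/2$. For the direct problem with this process see \cite{LN,DN}. The soft-killing version of the inverse problem was introduced in \cite{EEH} and studied further in \cite{EHW,Me}.

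Our proof treats the equation ``passage density of $b$ equals $f$'' as a nonlocal, fully nonlinear equation of order $H$ in the time variable. We replace absorption by killing at a steep rate depending on a large parameter $N$. The solutions of this problem converge to $b$ at a polynomial rate in $N$, so factors $N^\varepsilon$ in their derivative bounds do no harm. Two facts then drive the argument. First, all derivatives of the killing density with respect to the boundary are controlled, up to powers of $\log N$, by the $H$-Hölder norms of the directions. This is far weaker than the Cameron--Martin norm. Second, the logarithm of the killing density is concave in the boundary. This yields barriers for the linearized equation and a one-sided bound on the second derivative of the solution, which is needed when $H\geq1/2$. Several classical ideas enter in adapted form: the parameter trick of Angenent \cite{Ang}, the use of concavity and of successive freezing in elliptic regularity theory \cite{CC}, and the mass counting of Loynes \cite{Lo}, which was used for distribution-constrained stopping in \cite{BEES}.

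Some comments on the scope of the results are in order.
\begin{itemize}
\item The results are local. Outside the interval under consideration the distribution may have atoms or gaps, although the process remembers the boundary there.
\item We also prove the converse implication, so the gain of $H$ derivatives cannot be improved.
\item We do not treat endpoint exponents, analyticity, or non-Gaussian processes. Thus our theorem does not contain that of \cite{CCS}, which reaches the endpoint for diffusions under global assumptions on the density.
\end{itemize}

Section~\ref{s:main} states the results. Section~\ref{s:soft} contains the estimates for the killing density, and Section~\ref{s:softreg} the regularity theory for the soft-killing problem. The regularity theorem is proved in Section~\ref{s:reg} and its converse in Section~\ref{s:conv}. Section~\ref{s:ex} deals with existence, uniqueness and the examples. Two lemmas on Volterra kernels are proved in the appendix.

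\section{Main results}\label{s:main}

\begin{definition}
As in \cite{KS}, a \emph{boundary function} is a lower semicontinuous map $b:[0,\infty]\to[-\infty,\infty]$. For an open interval $J$ and non-integer $s>0$ let $C^s(J)$ be the local Hölder class. For $r\in(0,\infty]$ put $C^{r-}(J)\coloneqq\bigcap_{s<r}C^s(J)$, so that $C^{\infty-}(J)=C^\infty(J)$.
\end{definition}

Throughout, $(X_t)_{t\geq0}$ is a real Gaussian process with continuous paths, not necessarily centered. Let $H\in(0,1)$ and let $J\subseteq(0,\infty)$ be an open interval. We assume that on every compact interval $[t_0,T]\subset J$ there is a decomposition
\[
X_t=M_t+Y_t,\qquad Y_t=\int_{t_0}^t(t-s)^{H-1/2}\,\kappa(t,s)\cdot\mathrm{d}W_s,
\]
with the following properties.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} $W$ is a $d$-dimensional Brownian motion on $[t_0,T]$, independent of the pair $((X_s)_{s\leq t_0},M)$.
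\item\label{G2} $\kappa:[t_0,T]^2\to\R^d$ is infinitely differentiable and $\kappa(t,t)\neq0$ for all $t$.
\item\label{G3} $M$ is a continuous Gaussian process whose paths are infinitely differentiable on $(t_0,T)$.
\end{enumerate}

\begin{theorem}[Regularity]\label{t:reg}
Assume \ref{G1}--\ref{G3} on $J$. Let $b$ be a boundary function and $r\in(0,\infty]$. If the law of $\tau_b$ has on $J$ a strictly positive density $f\in C^{r-}(J)$, then $b$ is finite on $J$ and
\[
b\in C^{(r+H)-}(J).
\]
In particular, $b$ is infinitely differentiable on $J$ if $f$ is.
\end{theorem}

\begin{theorem}[Converse]\label{t:conv}
Assume \ref{G1}--\ref{G3} on $J$. Let $r\in(0,\infty]$ and let $b$ be a boundary function that is finite on $J$ and belongs to $C^{(r+H)-}(J)$. Suppose that $\Pr(\tau_b>t)>0$ for some $t\in J$. Then the law of $\tau_b$ has on $J$ a strictly positive density in $C^{r-}(J)$.
\end{theorem}

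\begin{theorem}[Existence and uniqueness]\label{t:eu}
Assume \ref{G1}--\ref{G3} on $(0,\infty)$ and let $\xi$ take values in $(0,\infty)$. Then there is a boundary function $b$ with $\tau_b\overset{\mathrm d}{=}\xi$. If $\xi$ has a strictly positive, locally Hölder continuous density on an open interval $J$, then all such boundary functions coincide on $J$.
\end{theorem}

\begin{remark}
Conditions \ref{G1} and \ref{G3} say that the past acts on the future through a smooth random drift. They do not restrict the strength or range of the memory. Condition \ref{G2} fixes the local order $H$ of the noise. The positivity of $f$ in Theorem~\ref{t:reg} is necessary by Theorem~\ref{t:conv}.
\end{remark}

\subsection{Fractional Brownian motion and related processes}

Let $B^H$ be a fractional Brownian motion with Hurst index $H\in(0,1)$.

\begin{theorem}[Examples]\label{t:ex}
The following processes fulfill \ref{G1}--\ref{G3} on $(0,\infty)$.
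\begin{enumerate}[label=(\alph*)]
\item $B^H$ itself and, more generally, the fractional Ornstein--Uhlenbeck process
\[
X_t=X_0+\int_0^t(m(s)-\lambda X_s)\dd s+B^H_t,
\]
where $\lambda\in\R$, $m$ is smooth and $X_0$ is Gaussian and independent of $B^H$.
\item With $H=1/2$, the projection $X_t=z\cdot Z_t$ of a multidimensional linear diffusion $\mathrm{d}Z_t=BZ_t\dd t+\Sigma\dd W_t$ with Gaussian initial law, provided that $\Sigma^{\top}z\neq0$.
\end{enumerate}
In particular, for each of these processes and each exponentially distributed $\xi$, there is exactly one boundary function on $(0,\infty)$ with $\tau_b\overset{\mathrm d}{=}\xi$, and it is real-valued and infinitely differentiable there.
\end{theorem}

\section{Derivatives of the killing density}\label{s:soft}

The three conditions are used as follows. By \ref{G1} and \ref{G3}, we may condition on the past and retain a smooth dependence on time. By \ref{G2}, the conditioned process can be shifted by $\delta^H$ within a time $\delta$ at bounded cost, and its law depends smoothly on time changes.

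Fix $[t_0,T]\subset J$ and a boundary function $b$. Lower semicontinuity gives $X_{\tau_b}\geq b(\tau_b)$ on $\{0<\tau_b<\infty\}$ and
\[
\{\tau_b>t\}=\{X_s<b(s)\text{ for all }s\in(0,t]\},\qquad t>0.
\]
Put $w\coloneqq\one_{\{\tau_b>t_0\}}$ and $\Q\coloneqq\Pr(\,\cdot\cap\{\tau_b>t_0\})$. Let $N$ be a large real number and $L\coloneqq\log N$. Constants $C$ may change from line to line and do not depend on $N$ unless stated otherwise. A quantity is \emph{negligible} if it is $O(N^{-p})$ for every $p$. Let $C_0$ be the space of continuous functions on $[t_0,T]$ vanishing at $t_0$, and put
\[
\|\varphi\|_*\coloneqq\sup_{s,t\in[t_0,T]}\frac{|\varphi(t)-\varphi(s)|}{(|t-s|+1/N)^H}.
\]
Clearly
\begin{equation}\label{e:interp}
\|\varphi\|_*\leq2N^H\|\varphi\|_\infty,\qquad \|\varphi\|_*\leq(2\|\varphi\|_\infty)^{1-H}\operatorname{Lip}(\varphi)^H.
\end{equation}
If $\zeta$ is a continuous Gaussian process with $\E|\zeta_t-\zeta_s|^2\leq C|t-s|^{2H}$, then Dudley's entropy bound and Gaussian concentration \cite{Bog} give
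\begin{equation}\label{e:mod}
\E\|\zeta\|_*^q\leq C_qL^{q/2}\quad(q\geq1),\qquad \Pr(\|\zeta\|_*>L)\text{ is negligible}.
\end{equation}
This applies to $X$, by the decomposition on a slightly larger interval and the case $j=0$ of Lemma~\ref{l:time} below.

Let $\cH$ be the Cameron--Martin space of $Y$, and let $\cI(\psi)$ be the Wiener integral associated with $\psi\in\cH$. We extend $\psi$ by zero to $[0,t_0]$. By \ref{G1} and the Cameron--Martin formula, for Borel sets $E\subseteq C[0,T]$,
\begin{equation}\label{e:CM}
\begin{aligned}
|\Pr(X-\psi\in E)-\Pr(X\in E)|&\leq\|\psi\|_\cH,\\
\Pr(X-\psi\in E)&\geq\Pr(X\in E)^2e^{-\|\psi\|_\cH^2}.
\end{aligned}
\end{equation}
The next two lemmas are proved in Appendix~\ref{s:app}.

\begin{lemma}\label{l:ramp}
For $t_0\leq s<s+\delta\leq T$ the ramp $t\mapsto\min\{(t-s)^+/\delta,1\}$ belongs to $\cH$ and has norm at most $C\delta^{-H}$.
\end{lemma}

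For $\eta\in C_c^\infty((t_0,T))$ and small $|u|$, the map $\theta_u(t)\coloneqq t+u\eta(t)$ is a diffeomorphism of $[t_0,T]$.

\begin{lemma}\label{l:time}
There are jointly Gaussian, centered, $C_0$-valued processes $Y^u\overset{\mathrm d}{=}Y\circ\theta_u$ such that $u\mapsto Y^u$ is smooth in $L^q(\Omega;C_0)$ for all $q<\infty$, and
\[
\E|\partial_u^jY^u_t-\partial_u^jY^u_s|^2\leq C_j|t-s|^{2H},\qquad j\geq0.
\]
The constants depend on $\eta$ only through an upper bound for $\|\eta\|_{C^1}$.
\end{lemma}

As killing rate we use
\[
h(x)\coloneqq N\log\bigl(1+\exp(N^Hx)\bigr).
\]
This function is positive, increasing, convex and log-concave; log-concavity amounts to $\log(1+e^v)\leq e^v$. Moreover,
\begin{equation}\label{e:h}
\begin{gathered}
N^{1+H}x^+\leq h(x)\leq\min\{N\exp(N^Hx),\,N^2(1+|x|)\},\\
h'\leq N^H\min\{N,h\},\qquad |h^{(j)}|\leq C_jN^{(j-1)H}h'\quad(j\geq1).
\end{gathered}
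\end{equation}
For $y\in C[t_0,T]$ and $t\in[t_0,T]$ define
\[
S_t(y)\coloneqq\exp\Bigl(-\int_{t_0}^th(X_s-y_s)\dd s\Bigr),\qquad \Xi_t(y)\coloneqq\E[w\,h(X_t-y_t)S_t(y)].
\]
Let $\sigma_y$ be the first time at which $S_t(y)$ falls to a fixed independent uniform random variable, with $\sigma_y=\infty$ if this does not happen by time $T$. Then $\Q(\sigma_y\in\mathrm{d}t)=\Xi_t(y)\dd t$ on $[t_0,T]$, and for $a>0$,
\begin{equation}\label{e:below}
\Q(\sigma_y\leq T,\ X_{\sigma_y}\leq y(\sigma_y)-a)\leq Th(-a)\leq TN\exp(-N^Ha).
\end{equation}
The time-changed version of $\Xi$ is
\[
\Xi^u_t(y)\coloneqq\E\Bigl[w\,h(X_{\theta_u(t)}-y_t)\exp\Bigl(-\int_{t_0}^th(X_{\theta_u(s)}-y_s)\theta_u'(s)\dd s\Bigr)\Bigr].
\]
By Lemma~\ref{l:time}, \ref{G3} and dominated convergence, $(u,y)\mapsto\Xi^u(y)$ is a smooth map into $C[t_0,T]$. A change of variables gives
\begin{equation}\label{e:cov}
\Xi^u(y\circ\theta_u)=\Xi(y)\circ\theta_u.
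\end{equation}
We write $D$ for the derivative in $y$. Derivatives of $\Xi^u$ in $u$ are taken at $u=0$.

\begin{proposition}\label{p:deriv}
Let $K\subset(t_0,T)$ be compact, and let $\eta$ be supported in $K$ with $\|\eta\|_{C^1}\leq\Lambda$. For $j,m\geq0$ and $p>0$ there is $C$, depending on $\eta$ only through $K$ and $\Lambda$, such that
\[
\bigl|\partial_u^jD^m\Xi^u_t(y)(\varphi_1,\dots,\varphi_m)\bigr|\leq CL^C\bigl(\Xi_t(y)+N^{-p}\bigr)\prod_{i=1}^m\|\varphi_i\|_*
\]
for all $t\in[t_0,T]$, $\|y\|_\infty\leq L$ and $\varphi_i\in C_0$.
\end{proposition}

We first prove a version conditional on the past. Fix $t$. For $a,\rho\in C[t_0,T]$ with $1/2\leq\rho\leq2$, put $V\coloneqq Y+a$ and
\[
Z(a,\rho)\coloneqq\E\Bigl[h(V_t)\exp\Bigl(-\int_{t_0}^th(V_s)\rho_s\dd s\Bigr)\Bigr].
\]
For fixed $p>0$, let $\fr$ stand for any bound of the form $CN^{-p}(1+\|a\|_\infty)^C$.

\begin{lemma}\label{l:cond}
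Every mixed derivative of $Z$, taken with respect to $a$ in directions $\varphi_i\in C_0$ with $\|\varphi_i\|_*\leq1$ and with respect to $\rho$ in directions $g_i$ with $\|g_i\|_\infty\leq1$, is bounded in absolute value by $CL^C(Z+\fr)$. The constants depend on $p$ and the order of the derivative, but not on $t$, $a$ or $\rho$.
\end{lemma}

\begin{proof}
For a list $\pi=((s_1,n_1),\dots,(s_q,n_q))$ with $s_i\in[t_0,t]$ and $n_i\in\{0,1\}$ put
\[
U_\pi\coloneqq\prod_{i=1}^qh^{(n_i)}(V_{s_i})\cdot\exp\Bigl(-\int_{t_0}^th(V_s)\rho_s\dd s\Bigr),\qquad Z_\pi\coloneqq\E U_\pi.
\]
Thus $Z=Z_\pi$ for $\pi=((t,0))$. We call $t_0,s_1,\dots,s_q$ the \emph{anchors}, write $d(s)$ for the distance from $s$ to the anchors, and write $\pi+(s,n)$ for the list extended by one entry. Constants may depend on $q$.

Let $P$ be a polynomial of bounded degree, with coefficients $O(L^C)$, in boundedly many variables $\cI(\psi)$ with $\|\psi\|_\cH=O(L)$. The event that one of these variables exceeds $L\|\psi\|_\cH$ in absolute value is negligible. By \eqref{e:h}, each $L^n$-norm of $U_\pi$ is at most $CN^{2q}(1+\|a\|_\infty)^q$. Hölder's inequality therefore gives
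\begin{equation}\label{e:poly}
\E[|P|U_\pi]\leq CL^C(Z_\pi+\fr).
\end{equation}

\textbf{Step 1: adding an anchor.} We claim that
\begin{equation}\label{e:insert}
\int_{t_0}^tZ_{\pi+(s,0)}\dd s+\int_{t_0}^t(d(s)+1/N)^HZ_{\pi+(s,1)}\dd s\leq CL^C(Z_\pi+\fr).
\end{equation}
The first integral equals $\E[U_\pi\int_{t_0}^th(V_s)\dd s]$. It is at most $L^2Z_\pi+\fr$, because $\sup_{x>L^2}xe^{-x/2}$ is negligible.

In the second integral, the set $\{d\leq1/N\}$ has length $O(1/N)$ and contributes $O(Z_\pi)$, since $h'\leq N^{1+H}$. For the remaining set let
\[
\psi\coloneqq\sum_\delta\delta^H\min\{d/\delta,1\},\qquad \delta\in\{1/N,2/N,4/N,\dots\},\quad\delta\leq T-t_0.
\]
Then $\psi\geq0$, $\psi$ vanishes at the anchors, and $\psi\geq(d/2)^H$ on $\{d>1/N\}$. Each function $\min\{d/\delta,1\}$ is a signed sum of $O(1)$ ramps of some width $\ell\leq\delta$ and height $\ell/\delta$. Hence $\|\psi\|_\cH=O(L)$ by Lemma~\ref{l:ramp}. We differentiate $Z_\pi$ with respect to $a$ in the direction $\psi$, once directly and once by the Cameron--Martin formula, and obtain
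\[
\int_{t_0}^t\psi(s)\rho_sZ_{\pi+(s,1)}\dd s=-\E[\cI(\psi)U_\pi].
\]
Now \eqref{e:insert} follows from \eqref{e:poly}.

\textbf{Step 2: splitting a direction.} Let $\varphi\in C_0$ with $\|\varphi\|_*\leq1$. We claim that
\begin{equation}\label{e:split}
\varphi=\psi+\chi,\qquad\|\psi\|_\cH\leq CL,\qquad|\chi(s)|\leq C(d(s)+1/N)^H.
\end{equation}
Interpolate $\varphi$ linearly on the coarsest dyadic partition of $[t_0,T]$ with mesh at most $1/N$. The error is $O(N^{-H})$. The Faber--Schauder expansion writes the interpolant as a linear function vanishing at $t_0$ plus $O(L)$ levels of hat functions, where a hat of width $\delta$ has height $O(\delta^H)$. By Lemma~\ref{l:ramp}, each of these terms has $\cH$-norm $O(1)$.

Let $\psi$ be the sum of the linear function and of those hats whose support contains an anchor in its interior. There are $O(1)$ such hats on each level, so $\|\psi\|_\cH\leq CL$. At a point $s$, the other hats of width $\delta$ contribute $O(\delta^H\min\{1,d(s)/\delta\})$. As $0<H<1$, the sum over dyadic $\delta$ is $O(d(s)^H)$. This proves \eqref{e:split}.

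\textbf{Step 3: induction.} For a multi-index $\mathbf j$, let $U_\pi^{\mathbf j}$ arise from $U_\pi$ by replacing each $h^{(n_i)}$ with $N^{-Hj_i}h^{(n_i+j_i)}$. By \eqref{e:h}, $|U_\pi^{\mathbf j}|\leq CU_\pi$. We show, by induction on the order of the derivative and simultaneously for all $\pi$, $\mathbf j$ and $P$, that the derivatives of $\Theta\coloneqq\E[PU_\pi^{\mathbf j}]$ in the stated directions are bounded by $CL^C(Z_\pi+\fr)$. For order zero this is \eqref{e:poly}.

If a $\rho$-derivative occurs, we take it first:
\[
D_\rho\Theta(g)=-\int_{t_0}^tg(s)\,\E[PU^{\mathbf j}_{\pi+(s,0)}]\dd s.
\]
Otherwise we split one direction as in \eqref{e:split} and use Gaussian integration by parts for the part $\psi$:
\begin{align*}
D_a\Theta(\varphi)={}&\E[(\cI(\psi)P-\partial_\psi P)U_\pi^{\mathbf j}]+\sum_{i=1}^qN^H\chi(s_i)\,\E[PU_\pi^{\mathbf j+\mathbf e_i}]\\
&-\int_{t_0}^t\chi(s)\rho_s\,\E[PU^{\mathbf j}_{\pi+(s,1)}]\dd s.
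\end{align*}
Here $\partial_\psi\cI(\psi')=\langle\psi,\psi'\rangle_\cH$, and $N^H\chi(s_i)=O(1)$. The splitting does not depend on $a$ or $\rho$. In both formulas the remaining derivatives therefore act only on expectations of the same type as $\Theta$. The induction hypothesis and \eqref{e:insert} complete the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:deriv}]
Define $Z^u$ like $Z$, with $Y^u$ in place of $Y$. By \ref{G1},
\[
\Xi_t^u(y)=\E[w\,Z^u(M\circ\theta_u-y,\,1+u\eta')].
\]
If $\tilde Y^u$ is an independent copy of the family $Y^u$, Gaussian integration by parts gives
\[
\partial_uZ^u(a,\rho)=\tilde\E\bigl[D_a^2Z^u(a,\rho)(\tilde Y^u,\partial_u\tilde Y^u)\bigr].
\]
Iterating this identity and using the chain rule, we express the derivative in question as a finite sum of expectations of $w$ times derivatives of $Z$ at $(M-y,1)$. The $\rho$-directions equal $\eta'$. The $a$-directions are the $\varphi_i$, the $u$-derivatives of independent copies of $Y^u$, and the functions $\eta^iM^{(i)}$ with $1\leq i\leq j$. All of the latter lie in $C_0$.

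We apply Lemma~\ref{l:cond}. The copies of $Y^u$ cost a factor $CL^C$, by Lemma~\ref{l:time} and \eqref{e:mod}. Moreover $\|\eta^iM^{(i)}\|_*\leq C\|M\|_{C^{j+1}(K)}$. By Fernique's theorem, the event that this last norm or $\|M\|_\infty$ exceeds $L$ makes a negligible contribution. Since $\E[wZ(M-y,1)]=\Xi_t(y)$, the assertion follows.
\end{proof}

\section{Regularity for the soft-killing problem}\label{s:softreg}

We now study the equation $\Xi(c)=f$. Concavity gives a bound for the inverse of the linearized operator, and Proposition~\ref{p:deriv} controls all other terms of the differentiated equation.

For $\Lambda\geq1$, call $f\in C[t_0,T]$ \emph{$\Lambda$-admissible} if
\[
1/\Lambda\leq f\leq\Lambda,\qquad\int_{t_0}^Tf\leq\E w-1/\Lambda.
\]
From now on $N$ is large, depending on $\Lambda$.

\begin{lemma}\label{l:solve}
For $\Lambda$-admissible $f$ there is a unique $c=c[f]\in C[t_0,T]$ with $\Xi(c)=f$. It satisfies $\|c\|_\infty\leq L$. With $\sigma\coloneqq\sigma_c$,
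\begin{align}
\Q\bigl(\sigma>t,\ X_t\geq c(t)+N^{-H}\bigr)&\leq\Lambda/N,\label{e:up}\\
\Q\Bigl(\sigma>t,\ X_t\geq\min_{[t,t+\ell]}c-5L\ell^H\Bigr)&\geq\ell/(2\Lambda),\qquad1/N\leq\ell\leq T-t.\label{e:low}
\end{align}
\end{lemma}

\begin{proof}
The map $x\mapsto\E[wS_t(y)h(X_t-x)]$ is a smooth bijection $\R\to(0,\infty)$ with negative derivative. Let $\Psi_t(y)$ be the preimage of $f(t)$. It is continuous in $t$. On bounded sets, $|\Psi_t(y)-\Psi_t(\tilde y)|\leq C_N\int_{t_0}^t|y-\tilde y|$. Picard iteration thus gives a unique solution of $c=\Psi(c)$, which continues as long as it stays bounded.

On its interval of existence, \eqref{e:up} follows from $h(N^{-H})\geq N$. Since $\Q(\sigma>t)\geq1/\Lambda$, this yields $\Pr(X_t<c(t)+1)\geq1/(2\Lambda)$, so $c\geq-C$. By \eqref{e:h}, $\E h(X_t-L)$ is negligible, while $\E h(X_t-c(t))\geq1/\Lambda$. Hence $c\leq L$, and the solution is global.

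Finally, $\Q(t<\sigma\leq t+\ell)\geq\ell/\Lambda$. By \eqref{e:mod} and \eqref{e:below}, outside an event of measure $O(N^{-2})$ we have there $X_\sigma\geq c(\sigma)-3LN^{-H}$ and $|X_\sigma-X_t|\leq2L\ell^H$. This proves \eqref{e:low}.
\end{proof}

The linearized operator $A=A[f]\coloneqq-D\Xi(c)$ has the form
\[
A\varphi(t)=\alpha(t)\varphi(t)-\int_{t_0}^t\Gamma(t,s)\varphi(s)\dd s
\]
with the continuous, strictly positive coefficients
\[
\alpha(t)=\E[w\,h'(X_t-c_t)S_t(c)],\qquad\Gamma(t,s)=\E[w\,h(X_t-c_t)h'(X_s-c_s)S_t(c)].
\]
Thus $A$ is invertible on continuous functions and on bounded Borel functions, and $A^{-1}$ preserves positivity. For a compact interval $I$ put $G_I=G_I[f]\coloneqq A^{-1}\one_I\geq0$. Gronwall's inequality gives the following maximum principle for constants $R\geq0$:
\begin{equation}\label{e:max}
\varphi\leq0\text{ to the left of }I,\quad A\varphi\leq R\text{ on }I\quad\Longrightarrow\quad\varphi\leq RG_I\text{ on }I.
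\end{equation}

\begin{lemma}[Concavity]\label{l:conc}
The map $y\mapsto\log\Xi_t(y)$ is concave. Consequently, for admissible $f$ and $\tilde f$,
\begin{equation}\label{e:conc}
A[f]\bigl(c[f]-c[\tilde f]\bigr)\geq f\log(\tilde f/f),\qquad D^2\Xi(c)(\varphi,\varphi)\leq(A\varphi)^2/f.
\end{equation}
If $f,\tilde f$ are $\Lambda$-admissible and agree outside $I$, then
\begin{equation}\label{e:stab}
|c[f]-c[\tilde f]|\leq C\|f-\tilde f\|_\infty\bigl(G_I[f]+G_I[\tilde f]\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The factor $w$ is the indicator of a convex set of paths, and $h$ is convex and log-concave. Hence the integrand $\Phi(X,y)$ of $\Xi_t(y)$ is jointly log-concave in the path $X$ and in $y$. By Borell's theorem \cite{Bor}, a Gaussian measure $\gamma$ on $C[0,T]$ satisfies $\gamma_*(\lambda E+(1-\lambda)E')\geq\gamma(E)^\lambda\gamma(E')^{1-\lambda}$ for Borel sets $E,E'$. It follows that $(x,y)\mapsto e^x\Pr(\Phi(X,y)>e^x)$ is log-concave. Integrating over $x\in\R$ by means of the Prékopa--Leindler inequality gives the concavity.

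The inequalities \eqref{e:conc} are its first- and second-order forms. Applying the first one in both directions yields \eqref{e:stab}.
\end{proof}

\begin{lemma}\label{l:green}
Let $f$ be $\Lambda$-admissible and $\delta\coloneqq|I|+1/N$. Then $G_I\leq CL$. There is $C_1=C_1(\Lambda)\geq1$ such that, whenever $t+C_1\delta\leq T$,
\[
G_I(t)\leq C\Bigl(\osc_{[t,t+C_1\delta]}c+L\delta^H\Bigr).
\]
\end{lemma}

\begin{proof}
Choose a continuous $\zeta$ with $\one_I\leq\zeta\leq1$ and $\int\zeta\leq3\delta$. Let $e^\varepsilon=1+1/(2\Lambda)$ and $\tilde f\coloneqq fe^{\varepsilon\zeta}$, which is $2\Lambda$-admissible. Put $\tilde c\coloneqq c[\tilde f]$. By \eqref{e:conc},
\[
c-\tilde c\geq(\varepsilon/\Lambda)G_I\geq0.
\]
This gives the first bound. It also shows that $\sigma_{\tilde c}\leq\sigma$, whence $\Q(\sigma_{\tilde c}\leq t<\sigma)=\int_{t_0}^t(\tilde f-f)\leq C\delta$. Together with \eqref{e:up} for $\tilde f$ we get
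\[
\Q(\sigma>t,\ X_t\geq\tilde c(t)+N^{-H})\leq C'\delta.
\]
Compare this with \eqref{e:low} for $\ell=C_1\delta$, where $C_1>2\Lambda C'$. We obtain $\tilde c(t)+N^{-H}>\min_{[t,t+\ell]}c-5L\ell^H$, which gives the second bound.
\end{proof}

Fix $r_0\in(0,1]$. Let $\fF(\Lambda)$ be the set of $\Lambda$-admissible $f$ with $|f(t)-f(s)|\leq\Lambda|t-s|^{r_0}$. We say that $f$ is \emph{smooth at scale $\delta$ around $t_*$} if $\delta\geq1/N$ and $f$ is infinitely differentiable on $I=[t_*-\delta,t_*+\delta]$, with $|f^{(k)}|\leq\Lambda_k\delta^{-k}$ there for given constants $\Lambda_k$.

In the rest of this section, all points and intervals lie in an arbitrary compact set $K\subset(t_0,T)$. We write $x\prec x'$ if $x\leq C_\varepsilon N^\varepsilon x'$ for every $\varepsilon>0$ and all large $N$. The constant may depend on $K$, $\Lambda$, the $\Lambda_k$ and other fixed parameters. It is uniform in $f\in\fF(\Lambda)$, in the points, and in the lengths of the intervals.

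Let $f$ be smooth at scale $\delta$ around $t_*$, and let $0<\lambda<\lambda'<1$. Choose $\eta_0\in C_c^\infty((-\lambda',\lambda'))$ with $0\leq\eta_0\leq1$ and $\eta_0=1$ on $[-\lambda,\lambda]$, and put
\[
\eta(t)\coloneqq\delta\,\eta_0((t-t_*)/\delta).
\]
Then $\|\eta\|_{C^1}\leq C$. By \eqref{e:cov}, $\Xi^u(c\circ\theta_u)=f\circ\theta_u$. Since $A$ is invertible, the implicit function theorem shows that $u\mapsto c\circ\theta_u$ is smooth. As $\lambda$ is arbitrary, $c$ is smooth in the interior of $I$. Differentiating $k$ times at $u=0$, we find for $\varphi_k\coloneqq\eta^kc^{(k)}\in C_0$ that
\begin{equation}\label{e:diff}
A\varphi_k=-\eta^kf^{(k)}+\sum C_{j,i_1,\dots,i_m}\,\partial_u^jD^m\Xi^u(c)(\varphi_{i_1},\dots,\varphi_{i_m}).
\end{equation}
The sum runs over $j+i_1+\dots+i_m=k$ with $1\leq i_l\leq k-1$. For $k=1$, Proposition~\ref{p:deriv} and \eqref{e:max} give
\begin{equation}\label{e:first}
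|A\varphi_1|\prec1,\qquad|\varphi_1|\prec G_I\quad\text{on }I.
\end{equation}

To pass from smooth to general densities we freeze $f$ near $t_*$. Fix a smooth $\zeta_0:\R\to[0,1]$ that equals $1$ on $[-1,1]$ and is supported in $(-2,2)$. For a polynomial $P$ put
\begin{equation}\label{e:freeze}
f^\delta\coloneqq f+\zeta_0((\cdot-t_*)/\delta)\,(P-f).
\end{equation}

\begin{lemma}\label{l:holder}
For $f\in\fF(\Lambda)$, $s,t\in K$ and $I\subseteq K$ we have
\[
|c(t)-c(s)|\prec(|t-s|+1/N)^H,\qquad G_I(t)\prec(|I|+1/N)^H.
\]
\end{lemma}

\begin{proof}
Suppose that the first bound holds with an exponent $\gamma\in[0,H]$ in place of $H$, for all $\Lambda$ and $K$. This is true for $\gamma=0$. By Lemma~\ref{l:green}, the second bound then holds with exponent $\gamma$ as well.

Given $s,t$, define $\delta$ by $\delta^{1+r_0}=|t-s|+1/N$. Since $\|c\|_\infty\leq L$, we may assume that $\delta$ is small. Use \eqref{e:freeze} with $t_*=s$ and $P=f(s)$. Then $f^\delta\in\fF(C\Lambda)$ is smooth at scale $\delta$ around $s$, and $\|f-f^\delta\|_\infty\leq C\delta^{r_0}$. On $[s-\delta/2,s+\delta/2]$, which contains $t$, \eqref{e:stab} and \eqref{e:first} give
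\[
|c-c[f^\delta]|\prec\delta^{r_0+\gamma},\qquad|c[f^\delta]'|\prec\delta^{\gamma-1}.
\]
Hence
\[
|c(t)-c(s)|\prec\delta^{r_0+\gamma}=(|t-s|+1/N)^{(r_0+\gamma)/(1+r_0)}.
\]
The iterates of $\gamma\mapsto(r_0+\gamma)/(1+r_0)$ tend to $1$, so the exponent $H$ is reached after finitely many steps.
\end{proof}

\begin{proposition}\label{p:interior}
If $f\in\fF(\Lambda)$ is smooth at scale $\delta$ around $t_*$, then for every $k\geq1$,
\[
|c^{(k)}(t)|\prec\delta^{H-k},\qquad|t-t_*|\leq\delta/2.
\]
\end{proposition}

\begin{proof}
Put $q_k(\lambda)\coloneqq\delta^{k-H}\sup_{|t-t_*|\leq\lambda\delta}|c^{(k)}(t)|$. We prove $q_k(\lambda)\prec1$ for all $\lambda<1$ by induction on $k$. For $k=1$ this follows from \eqref{e:first} and Lemma~\ref{l:holder}.

We use the following absorption principle. Suppose that $q(\lambda)\prec N^H$ and $q(\lambda)\prec(1+q(\lambda'))^H$ for all $\lambda<\lambda'<1$. Then $q(\lambda)\prec1$, because $n$ iterations give $q(\lambda)\prec N^{H^{n+1}}$.

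\textbf{Step 1: an upper bound for $c''$.} Define $q_2^+$ like $q_2$, with the positive part of $c''$ in place of $|c''|$. For $k=2$, the only term of \eqref{e:diff} that is quadratic in $\varphi_1$ is $D^2\Xi(c)(\varphi_1,\varphi_1)$, with coefficient $1$. By \eqref{e:conc} and \eqref{e:first}, its positive part is $\prec1$. Proposition~\ref{p:deriv} thus gives $(A\varphi_2)^+\prec1+\|\varphi_1\|_*$. By \eqref{e:max}, Lemma~\ref{l:holder} and \eqref{e:interp},
\begin{equation}\label{e:semi}
q_2^+(\lambda)\prec1+\|\varphi_1\|_*\prec N^H.
\end{equation}

\textbf{Step 2: from the upper bound to a Hölder bound for $c'$.} We claim that
\begin{equation}\label{e:claim}
\|\varphi_1\|_*\prec R\coloneqq(1+q_2^+(\lambda'))^H.
\end{equation}
Put $\beta_0\coloneqq\|\varphi_1\|_\infty$ and $\beta_1\coloneqq\sup\varphi_1'\geq0$. Since $\varphi_1'=\eta'c'+\eta c''$,
\[
\beta_0\prec\delta^H,\qquad\beta_1\prec\delta^{H-1}(1+q_2^+(\lambda')).
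\]
In particular $\beta_0^{1-H}(\beta_0+\beta_1)^H\prec R$. Let $s<t$ be points of $I$. For upward increments we get at once
\[
\varphi_1(t)-\varphi_1(s)\leq\min\{2\beta_0,\beta_1(t-s)\}\leq(2\beta_0)^{1-H}\beta_1^H(t-s)^H.
\]
For downward increments we use the barrier
\[
g(x)\coloneqq\max\Bigl\{\varphi_1(s)-\beta_1(s-x)^+,\ -\beta_0\min\Bigl\{\frac{x-t_0}{t_*-\delta-t_0},1\Bigr\}\Bigr\},\qquad x\in[t_0,T].
\]
Both functions inside the maximum lie below $\varphi_1$ on $[t_0,s]$. Hence $g\leq\varphi_1$ there and $g(t_0)=0$. Also $g=\varphi_1(s)$ on $[s,T]$. Since $|g|\leq\beta_0$ and $\operatorname{Lip}(g)\leq\beta_1+C\beta_0$, \eqref{e:interp} gives $\|g\|_*\prec R$. By Proposition~\ref{p:deriv} and \eqref{e:first}, $|A(g-\varphi_1)|\prec R$. Now \eqref{e:max} on $[s,t]$ and Lemma~\ref{l:holder} yield
\[
(\varphi_1(s)-\varphi_1(t))^+\prec R\,G_{[s,t]}(t)\prec R\,(t-s+1/N)^H.
\]
As $\varphi_1$ is supported in $I$, this proves \eqref{e:claim}.

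By \eqref{e:semi}, \eqref{e:claim} and absorption, $q_2^+\prec1$, and therefore $\|\varphi_1\|_*\prec1$. Returning to \eqref{e:diff}, we obtain $|A\varphi_2|\prec1$ and $q_2\prec1$.

\textbf{Step 3: higher derivatives.} Let $k\geq3$ and assume $q_i\prec1$ for $i<k$. By \eqref{e:interp},
\[
\|\varphi_i\|_*\prec1\quad(i\leq k-2),\qquad\|\varphi_{k-1}\|_*\prec\min\{N^H,(1+q_k(\lambda'))^H\}.
\]
Since $2(k-1)>k$, no term of \eqref{e:diff} contains $\varphi_{k-1}$ twice. Proposition~\ref{p:deriv}, \eqref{e:max} and Lemma~\ref{l:holder} give $q_k(\lambda)\prec1+\|\varphi_{k-1}\|_*$. Absorption yields $q_k\prec1$.
\end{proof}

Let $\Delta_\ell^k$ denote the $k$-th forward difference with step $\ell$.

\begin{proposition}\label{p:schauder}
Let $r>0$ be non-integer, let $f\in C^r([t_0,T])$ be admissible, and let $k>r+H$ be an integer. There is $\ell_0>0$ such that
\[
|\Delta_\ell^kc(t_*)|\prec\ell^{r+H},\qquad t_*\in K,\quad1/N\leq\ell\leq\ell_0.
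\]
\end{proposition}

\begin{proof}
Take $r_0=\min\{r,1\}$, and let $P$ in \eqref{e:freeze} be the Taylor polynomial of $f$ at $t_*$ of degree $\lfloor r\rfloor$. There are $\delta_*>0$ and $\Lambda$ such that, for $1/N\leq\delta\leq\delta_*$, the function $f^\delta$ lies in $\fF(\Lambda)$, is smooth at scale $\delta$ around $t_*$, and satisfies $\|f-f^\delta\|_\infty\leq C\delta^r$.

Let $\ell_0\coloneqq\delta_*/(4k)$ and $\delta_j\coloneqq2^{j+2}k\ell$ for $0\leq j\leq n$, where $n$ is maximal with $\delta_n\leq\delta_*$. Put $c^j\coloneqq c[f^{\delta_j}]$ and $d_j\coloneqq c^j-c^{j+1}$. On $\{|t-t_*|\leq\delta_j/2\}$, \eqref{e:stab}, Lemma~\ref{l:holder} and Proposition~\ref{p:interior} give
\[
|d_j|\prec\delta_j^{r+H},\qquad|d_j^{(m)}|\prec\delta_j^{H-m}\quad(m\geq1).
\]
On an interval of length $\delta$, the Landau--Kolmogorov inequality \cite[Chapter~2]{DL} states for $m>k$ that
\[
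\delta^k\|d^{(k)}\|_\infty\leq C\|d\|_\infty+C\|d\|_\infty^{1-k/m}\bigl(\delta^m\|d^{(m)}\|_\infty\bigr)^{k/m}.
\]
Hence $|d_j^{(k)}|\prec\delta_j^{r+H-k}\delta_j^{-rk/m}$. As $\delta_j\geq1/N$ and $m$ is arbitrary, $|d_j^{(k)}|\prec\delta_j^{r+H-k}$. On $[t_*,t_*+k\ell]$ we also have $|c-c^0|\prec\ell^{r+H}$ and $|(c^n)^{(k)}|\prec1$. Writing $c=(c-c^0)+\sum_{j<n}d_j+c^n$, we conclude that
\[
|\Delta_\ell^kc(t_*)|\prec\ell^{r+H}+\ell^k\sum_{j<n}\delta_j^{r+H-k}+\ell^k\leq C\ell^{r+H}.\qedhere
\]
\end{proof}

\section{Regularity: Proof of Theorem~\ref{t:reg}}\label{s:reg}

It remains to compare the soft solutions with $b$, of which we know only lower semicontinuity. We first compare the two killing times by counting mass, and then the two boundaries.

Assume that $\tau\coloneqq\tau_b$ has a strictly positive, locally Hölder continuous density $f$ on $J$. Since $\Pr(\tau>T)>0$, the restriction of $f$ to $[t_0,T]$ belongs to some $\fF(\Lambda)$. Write $c_N\coloneqq c[f]$, $\sigma\coloneqq\sigma_{c_N}$ and $\nu\coloneqq H/9$.

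\begin{lemma}\label{l:times}
For all $t\in[t_0,T]$ we have $\Q(\{\sigma>t\}\,\triangle\,\{\tau>t\})\leq CN^{-\nu}$.
\end{lemma}

\begin{proof}
Put $c\coloneqq c_N$, $\ell\coloneqq N^{-1/4}$ and $a\coloneqq L\ell^H$. We first show that, outside an event of $\Q$-measure $O(N^{-1/2})$,
\begin{equation}\label{e:sand}
X_t<c(t)+4a\text{ for all }t\in[t_0,\sigma\wedge T],\qquad X_\sigma>c(\sigma)-a\text{ if }\sigma\leq T.
\end{equation}
The second part follows from \eqref{e:below}. For the first, partition $[t_0,T]$ into $O(1/\ell)$ closed intervals of length at most $\ell$. For each interval and each level $ja$ with $j\in\mathbb Z$ and $|ja|\leq L+a$, mark the first time in the interval at which $c\leq ja$, if there is one. This gives $O(N^{1/2})$ deterministic times. For every $t$ there is a marked $s\in[t-\ell,t]$ with $c(s)<c(t)+a$. If $\|X\|_*\leq L$, $t\leq\sigma$ and $X_t\geq c(t)+4a$, then $X_s\geq c(s)+a$ and, almost surely, $\sigma>s$. A union bound with \eqref{e:up} proves \eqref{e:sand}.

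Next we shift $b$ so that it is rarely close to $c$. For $v\in[0,\sqrt a]$ let $b_v(t)\coloneqq b(t)+v(t-t_0)^+$ and $\tau_v\coloneqq\tau_{b_v}\geq\tau$. Then $\{\tau_v>t_0\}=\{\tau>t_0\}$. By \eqref{e:CM}, the laws of $\tau_v$ and $\tau$ differ by at most $C\sqrt a$ on subsets of $[0,T]$. Divide $[t_0,T]$ into
\[
E_+\coloneqq\{c>b_v+4a\},\qquad E_-\coloneqq\{c<b_v-4a\},\qquad E_0\coloneqq\{|c-b_v|\leq4a\}.
\]
By Fubini's theorem, the Lebesgue measure of $E_0$ satisfies
\[
\int_0^{\sqrt a}|E_0|\dd v\leq\int_{t_0}^T\min\Bigl\{\sqrt a,\frac{8a}{t-t_0}\Bigr\}\dd t\leq CLa.
\]
We may therefore fix $v$ with $|E_0|\leq CL\sqrt a$.

Suppose that $\tau>t_0$ and that \eqref{e:sand} holds. If $\sigma\wedge\tau_v\in E_+$, then $\tau_v\leq\sigma$, because otherwise $X_\sigma<b_v(\sigma)<c(\sigma)-4a$. If $\sigma\wedge\tau_v\in E_-$, then $\sigma<\tau_v$, because otherwise $X_{\tau_v}>c(\tau_v)+4a$. Consequently,
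\begin{align*}
\Q(\sigma\wedge\tau_v\leq t)&\leq\Q(\tau_v\leq t,\ \tau_v\in E_+\cup E_0)+\Q(\sigma\leq t,\ \sigma\in E_-\cup E_0)+CN^{-1/2}\\
&\leq\int_{t_0}^tf+CL\sqrt a.
\end{align*}
Each of the events $\{\sigma\leq t\}$ and $\{\tau_v\leq t\}$ has $\Q$-measure at least $\int_{t_0}^tf-C\sqrt a$. Their symmetric difference thus has measure $O(L\sqrt a)$. Finally, $\Q(\tau\leq t<\tau_v)\leq C\sqrt a$, and $L\sqrt a=L^{3/2}N^{-H/8}$.
\end{proof}

\begin{proposition}\label{p:rate}
On each compact $K\subset(t_0,T)$ the function $b$ is finite and continuous, and $|b-c_N|\leq CN^{-H^2/20}$ for all large $N$ that are powers of $2$.
\end{proposition}

\begin{proof}
Let $\ell\coloneqq N^{-\nu/2}$ and $t\in K$. By \eqref{e:low} and Lemma~\ref{l:times}, the event $\{\tau>t,\ X_t\geq\min_{[t,t+\ell]}c_N-5L\ell^H\}$ has positive probability. Since $X_t<b(t)$ on this event, Lemma~\ref{l:holder} gives
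\begin{equation}\label{e:b1}
b(t)\geq c_N(t)-\varepsilon_N,\qquad\varepsilon_N\coloneqq CN^{-H^2/20}.
\end{equation}
On the other hand, $\Q(t<\tau\leq t+\ell)\geq\ell/\Lambda$. On this event, $X_t\geq\inf_{[t,t+\ell]}b-2L\ell^H$ unless $\|X\|_*>L$. By Lemma~\ref{l:times},
\[
\Q\Bigl(\sigma>t,\ X_t\geq\inf_{[t,t+\ell]}b-2L\ell^H\Bigr)\geq\frac{\ell}{2\Lambda}>\frac{\Lambda}{N}.
\]
In view of \eqref{e:up} this forces
\begin{equation}\label{e:b2}
\inf_{[t,t+\ell]}b\leq c_N(t)+\varepsilon_N.
\end{equation}
For $N'\in\{N/2,2N\}$, apply Lemma~\ref{l:holder} and \eqref{e:b1} to $c_{N'}$ on a slightly larger compact set. We get
\[
c_{N'}(t)\leq\inf_{[t,t+\ell]}b+C\varepsilon_N\leq c_N(t)+C\varepsilon_N.
\]
Hence $|c_{2N}-c_N|\leq C\varepsilon_N$ on $K$. Along powers of $2$, the functions $c_N$ converge on $K$ to a continuous function $c_\infty$, with error $O(\varepsilon_N)$. By \eqref{e:b1}, $b\geq c_\infty$. By \eqref{e:b2} and lower semicontinuity, $b\leq c_\infty$.
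\end{proof}

We use the classical characterization of Hölder classes by differences \cite[Chapter~2]{DL}. If $g$ is continuous, $s<k$ is not an integer, and $|\Delta_\ell^kg|\leq C\ell^s$ locally uniformly for small $\ell$, then $g\in C^s$.

\begin{proof}[Proof of Theorem~\ref{t:reg}]
It suffices to show, for non-integer $r$, that $f\in C^r(J)$ implies $b\in C^{(r+H)-}((t_0,T))$. Let $k>r+H$ and $m\coloneqq20(r+1)/H^2$. For small $\ell$, let $N$ be the power of $2$ in $[\ell^{-m},2\ell^{-m})$. Propositions~\ref{p:schauder} and~\ref{p:rate} give, on compact subsets of $(t_0,T)$,
\[
|\Delta_\ell^kb|\leq C_\varepsilon N^\varepsilon\ell^{r+H}+CN^{-H^2/20}\leq C_\varepsilon'\ell^{r+H-m\varepsilon}.
\]
As $\varepsilon>0$ is arbitrary, the theorem follows.
\end{proof}

\section{Converse: Proof of Theorem~\ref{t:conv}}\label{s:conv}

Here the boundary is given, and Proposition~\ref{p:deriv} applies to it directly. The factor $\Xi_t(y)$ in that estimate yields a Harnack inequality, from which we obtain positivity.

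After decreasing $r$, we may assume that $r$ and $r+H$ are finite and non-integer, and that $b\in C^{r+H}(J)$. Put $r_0\coloneqq\min\{r,1\}$ and let $K\subset(t_0,T)$ be a compact interval. Define
\[
f_N\coloneqq\Xi(b),\qquad F_N(t)\coloneqq\int_{t_0}^tf_N,\qquad F(t)\coloneqq\Pr(t_0<\tau_b\leq t).
\]

\begin{lemma}\label{l:F}
We have $|F_N-F|\leq CN^{-\nu}$ on $[t_0,T]$.
\end{lemma}

\begin{proof}
Let $\ell\coloneqq N^{-1/4}$ and $a\coloneqq L\ell^H$. Let $\psi$ be a ramp rising from $0$ to $1$ on an interval $[t_{-1},t_0]\subset J$. Put $\hat\sigma\coloneqq\tau_b$ if $\tau_b\leq t_0$, and $\hat\sigma\coloneqq\sigma_b$ otherwise. For $t\in[t_0,T]$ we have, up to negligible events,
\[
\{\tau_{b+5a\psi}\leq t\}\subseteq\{\hat\sigma\leq t\}\subseteq\{\tau_{b-a\psi}\leq t\}.
\]
The second inclusion follows from \eqref{e:below}. For the first, suppose that $\tau_b>t_0$, $\|X\|_*\leq L$ and $X_s\geq b(s)+5a$ for some $s\in(t_0,t]$. The oscillation of $X-b$ on intervals of length $\ell$ is at most $3a$. Hence $s>t_0+\ell$ and $X-b\geq a$ on $[s-\ell,s]$, so that $S_t(b)\leq\exp(-\ell N^{1+H}a)$, which is negligible.

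By \eqref{e:CM} for the decomposition on $[t_{-1},T]$, both outer events have probability $\Pr(\tau_b\leq t)+O(a)$.
\end{proof}

\begin{lemma}\label{l:harnack}
For $t,t'\in K$,
\begin{equation}\label{e:harnack}
\bigl|\log(f_N(t)+1/N)-\log(f_N(t')+1/N)\bigr|\leq CL^C|t-t'|^{r_0}.
\end{equation}
For an integer $k>r$, for $\varepsilon>0$, $\ell\leq N^{-\varepsilon}$ and large $N$, we have $|\Delta_\ell^kf_N(t)|\leq CL^C\ell^r$ whenever $[t,t+k\ell]\subseteq K$.
\end{lemma}

\begin{proof}
Fix $\eta\in C_c^\infty((t_0,T))$ equal to $1$ near $K$. Mollify $b$ at scale $\ell$ near the support of $\eta$, using a kernel with sufficiently many vanishing moments and a fixed cutoff. This gives $b_\ell$ with $b-b_\ell\in C_0$ and
\[
\|b-b_\ell\|_*\leq C\ell^r,\qquad\|\eta^ib_\ell^{(i)}\|_*\leq C(1+\ell^{r-i})\quad(1\leq i\leq k).
\]
Let $g_\ell\coloneqq\Xi(b_\ell)$. We apply Proposition~\ref{p:deriv} with $p=1$, first along the segment from $b$ to $b_\ell$ and then to the $u$-derivatives of \eqref{e:cov}. On $K$ this gives
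\begin{gather*}
|\log(f_N+1/N)-\log(g_\ell+1/N)|\leq CL^C\ell^r,\\
|g_\ell^{(i)}|\leq CL^C(g_\ell+1/N)(1+\ell^{r-i})\qquad(1\leq i\leq k).
\end{gather*}
Taking $i=1$ and $\ell=|t-t'|$ proves \eqref{e:harnack}. Since $\int f_N\leq1$, it follows that $f_N\leq CL^C$ on $K$. For $\ell\leq N^{-\varepsilon}$ we then have $g_\ell\leq CL^C$ and $|f_N-g_\ell|\leq CL^C\ell^r$. The case $i=k$ yields the bound on the differences.
\end{proof}

\begin{lemma}\label{l:pos}
For $t_*\in J$ and small $\ell$ we have $\Pr(t_*-\ell<\tau_b\leq t_*)\geq\exp(-C\log^4(1/\ell))$.
\end{lemma}

\begin{proof}
Choose $t_1<t_2<t_*$ in $J$ with $\Pr(\tau_b>t_2)>0$, and use the decomposition on $[t_1,t_*]$. Put $\lambda\coloneqq\log(1/\ell)$. By \eqref{e:mod} with $N=1/\ell$ and the pigeonhole principle, there is $x\in[-\lambda,\lambda]$ for which the set $E$ of paths satisfying
\[
\tau_b>t_2,\qquad|X_{t_*}-x|\leq\ell^H,\qquad|X_t-X_{t_*}|\leq\lambda(t_*-t+\ell)^H\text{ on }[t_2,t_*]
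\]
has probability at least $\ell^H/(C\lambda)$. Let $\psi$ be continuous, zero on $[0,t_1]$, affine on $[t_1,t_2]$, and given on $[t_2,t_*]$ by
\[
\psi(t)\coloneqq b(t_*)-x+\ell^H-C_2\lambda\sum_\delta\delta^H\min\{(t_*-t)/\delta,1\}.
\]
The sum runs over $\delta\in\{\ell,2\ell,4\ell,\dots\}$ with $\delta\leq t_*-t_2$. It is at least $((t_*-t)/2)^H$ for $t\leq t_*-\ell$. For a large constant $C_2$ we therefore have $\psi\leq0$ on $[0,t_2]$ and, for $X\in E$,
\[
X+\psi<b\text{ on }(0,t_*-\ell],\qquad X_{t_*}+\psi(t_*)\geq b(t_*).
\]
Thus $X-\psi\in E$ implies $\tau_b\in(t_*-\ell,t_*]$. Lemma~\ref{l:ramp} gives $\|\psi\|_\cH\leq C\lambda^2$, and \eqref{e:CM} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:conv}]
By Lemma~\ref{l:F}, $F$ is continuous. Let $k>r$. For small $\ell$ take $N=\ell^{-(1+r)/\nu}$. Since $\Delta_\ell^{k+1}F_N(t)=\int_t^{t+\ell}\Delta_\ell^kf_N$, Lemmas~\ref{l:F} and~\ref{l:harnack} give
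\[
|\Delta_\ell^{k+1}F|\leq C\ell^{1+r}\log^C(1/\ell)
\]
in the interior of $K$. Hence the density $f=F'$ exists and belongs to $C^{r-}$.

Suppose that $f(t_*)=0$ at an interior point of $K$. By \eqref{e:harnack}, $f_N+1/N$ varies by at most a factor $e$ on $I_N\coloneqq[t_*-L^{-C'},t_*]$ if $C'$ is large. By Lemmas~\ref{l:F} and~\ref{l:pos},
\[
\int_{I_N}f_N\geq\exp(-C(\log L)^4)-CN^{-\nu}.
\]
Thus, for every $\varepsilon>0$ and large $N$, we have $f_N\geq N^{-\varepsilon}$ on $I_N$. With $\ell=N^{-\nu/2}$ we obtain
\[
F(t_*)-F(t_*-\ell)\geq\ell N^{-\varepsilon}-CN^{-\nu}.
\]
Since $f(t_*)=0$, the left-hand side is $O(\ell^{1+r_0/2})$. For $\varepsilon<\nu r_0/4$ this is a contradiction.
\end{proof}

\section{Existence, uniqueness and examples: Proofs of Theorems~\ref{t:eu} and~\ref{t:ex}}\label{s:ex}

Existence is a consequence of \cite{KS}. For uniqueness we combine the argument of Loynes with Proposition~\ref{p:rate}.

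\begin{proof}[Proof of Theorem~\ref{t:eu}]
\textbf{Existence.} Put $\tau_b'\coloneqq\inf\{t>0:X_t>b(t)\}$. By \cite[Theorem~2.3]{KS}, a solution exists for every $\xi$ if $X_t$ has no atoms for $t>0$, if $X$ is right-continuous and quasi-left-continuous, and if $\tau_b=\tau_b'$ almost surely for every boundary function $b$. Only the last condition needs an argument; compare \cite[Lemma~6.2]{EJ} for Brownian motion.

Let $\beta$ equal $+\infty$ on $[0,s)$ and $b$ on $[s,\infty]$. Let $0<t_0<s<T$ and $\psi(t)=(t-t_0)^+$. For $v>0$,
\[
\{\tau_{\beta+v\psi}\leq T\}\subseteq\{\tau_\beta'\leq T\}\subseteq\{\tau_\beta\leq T\}.
\]
By \eqref{e:CM}, the probabilities of the outer events differ by $O(v)$. Hence $\tau_\beta=\tau_\beta'$ almost surely. As $s\searrow0$, these times decrease to $\tau_b$ and $\tau_b'$, respectively.

\textbf{Uniqueness.} Let $b_1,b_2$ be solutions, and put $\vartheta\coloneqq\tau_{b_1}\wedge\tau_{b_2}$ and $E\coloneqq\{b_1\leq b_2\}$. If $\vartheta\in E$ then $\vartheta=\tau_{b_1}$, and otherwise $\vartheta=\tau_{b_2}$. Therefore
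\[
\Pr(\vartheta\leq t)\leq\Pr(\xi\leq t,\ \xi\in E)+\Pr(\xi\leq t,\ \xi\notin E)=\Pr(\xi\leq t),
\]
and so $\tau_{b_1}=\vartheta=\tau_{b_2}$ almost surely. For $[t_0,T]\subset J$, the two solutions thus define the same weight $w$ and the same functions $c_N$. By Proposition~\ref{p:rate} they coincide on $(t_0,T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ex}]
(a) By the representation of Mandelbrot and Van Ness \cite{MVN}, for $t\geq t_0>0$ we have $B^H_t=M^B_t+Y^B_t$ with
\begin{align*}
M_t^B&=c_H\int_{-\infty}^{t_0}\bigl((t-s)^{H-1/2}-(-s)_+^{H-1/2}\bigr)\dd W_s,\\
Y^B_t&=c_H\int_{t_0}^t(t-s)^{H-1/2}\dd W_s.
\end{align*}
For $t>t_0$, all $t$-derivatives of the first integrand are square integrable in $s$, locally uniformly in $t$. Hence $M^B$ has smooth paths on $(t_0,\infty)$.

For the Ornstein--Uhlenbeck process put $Y_t\coloneqq Y_t^B-\lambda\int_{t_0}^te^{-\lambda(t-s)}Y_s^B\dd s$. This process has the required form, with
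\[
\kappa(t,s)=c_H\Bigl(1-\lambda(t-s)\int_0^1e^{-\lambda(t-s)(1-v)}v^{H-1/2}\dd v\Bigr).
\]
The remainder $M=X-Y$ solves
\[
M_t=X_{t_0}+\int_{t_0}^t(m(s)-\lambda M_s)\dd s+M_t^B-M_{t_0}^B.
\]
It is therefore smooth on $(t_0,\infty)$ and, jointly with $(X_s)_{s\leq t_0}$, independent of the increments of $W$ after $t_0$.

(b) Take $M_t=z\cdot e^{(t-t_0)B}Z_{t_0}$ and $\kappa(t,s)=\Sigma^\top e^{(t-s)B^\top}z$.

The last assertion follows from Theorems~\ref{t:eu} and~\ref{t:reg}.
\end{proof}

\appendix

\section{Two properties of Volterra kernels}\label{s:app}

Put $\alpha\coloneqq H+1/2\in(1/2,3/2)$, and let $I^\alpha$ denote the Riemann--Liouville integral.

\begin{proof}[Proof of Lemma~\ref{l:ramp}]
Let $\hat\kappa(t,s)\coloneqq\kappa(t,s)\cdot\kappa(s,s)/|\kappa(s,s)|^2$, so that $\hat\kappa(s,s)=1$. For $g\in L^2[t_0,T]$ the function
\[
\mathcal Kg(t)\coloneqq\int_{t_0}^t(t-s)^{\alpha-1}\hat\kappa(t,s)g(s)\dd s
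\]
lies in $\cH$ and has norm at most $C\|g\|_2$.

For fixed $s$, the function $q_s(x)\coloneqq x^{\alpha-1}(\hat\kappa(s+x,s)-1)$ is $x^\alpha$ times a smooth function. Rescaling the integration variable shows that $I^{2-\alpha}q_s(x)$ is $x^2$ times a function that is smooth in $(s,x)$. Hence $v_s\coloneqq(I^{2-\alpha}q_s)''$ is bounded uniformly in $s$, and $I^\alpha v_s=q_s$. By Fubini's theorem,
\[
\mathcal K=I^\alpha\bigl(\Gamma(\alpha)\operatorname{Id}+\mathcal V\bigr),
\]
where $\mathcal V$ is the Volterra operator with bounded kernel $v_s(t-s)$. The second factor is invertible on $L^2$.

Finally, the ramp equals $I^\alpha g$ for
\[
g(t)=\frac{(t-s)_+^{1-\alpha}-(t-s-\delta)_+^{1-\alpha}}{\delta\,\Gamma(2-\alpha)}.
\]
By scaling, $\|g\|_{L^2(\R)}=C\delta^{1/2-\alpha}=C\delta^{-H}$, and $C$ is finite because $1/2<\alpha<3/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:time}]
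Put $q(t,s)\coloneqq(\eta(t)-\eta(s))/(t-s)$ and
\[
k_u(t,s)\coloneqq(t-s)^{\alpha-1}(1+uq(t,s))^{\alpha-1}(1+u\eta'(s))^{1/2}\kappa(\theta_u(t),\theta_u(s)).
\]
By a change of variables in the covariance, $Y_t^u\coloneqq\int_{t_0}^tk_u(t,s)\cdot\mathrm{d}W_s$ has the law of $Y\circ\theta_u$. Since $|q|\leq\|\eta'\|_\infty$ and $|\partial_tq|\leq2\|\eta'\|_\infty/(t-s)$, we have, uniformly for small $|u|$,
\[
|\partial_u^jk_u(t,s)|\leq C_j(t-s)^{\alpha-1},\qquad|\partial_t\partial_u^jk_u(t,s)|\leq C_j(t-s)^{\alpha-2}.
\]
By the It\^o isometry, an increment of $\partial_u^jY^u$ over a time $\delta$ has variance at most
\[
C\int_0^{2\delta}x^{2\alpha-2}\dd x+C\delta^2\int_\delta^\infty x^{2\alpha-4}\dd x\leq C\delta^{2H}.
\]
As this holds for every $j$, Kolmogorov's criterion and Taylor's formula give the smoothness of $u\mapsto Y^u$ in $L^q(\Omega;C_0)$.
\end{proof}

\end{document}
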